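\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\def\A{\mathcal A}
\def\bA{\mathbb A}
\def\C{\mathbb C}
\def\fC{\mathfrak C}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\K{\mathcal K}
\def\cL{\mathcal L}
\def\M{\mathfrak M}
\def\bM{\mathbf M}
\def\O{\mathcal O}
\def\P{\mathbb P}
\def\fP{\mathfrak P}
\def\Q{\mathbb Q}
\def\R{\mathcal R}
\def\T{\mathcal T}
\def\bT{\mathbb T}
\def\V{\mathbb V}
\def\ba{\mathbf a}
\def\Ga{\Gamma}
\def\Om{\Omega}
\def\Si{\Sigma}
\def\ups{\upsilon}
\def\ov#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\lr#1{\langle{#1}\rangle}
\def\lra{\longrightarrow}
\def\ev{\textnormal{ev}}
\def\Aut{\textnormal{Aut}}
\def\Hom{\textnormal{Hom}}
\def\Ob{\textnormal{Ob}}
\def\col{\textnormal{col}}
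\def\dec{\textnormal{dec}}
\def\vir{\textnormal{vir}}
\def\eul{\textnormal{eul}}
\def\qed{\hfill$\square$}

\begin{document}

\title{On the Higher-Genus Hyperplane Property\\ of a Quintic Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Li and Zinger expressed the genus-one GW-invariants of a quintic threefold through an Euler
class on the main component of the space of stable maps to~$\P^4$.
We extend their formula to every genus and every degree.
Its linear part is the predicted one, and the remainder is a differential polynomial in
the lower-genus terms.
It follows that these Euler numbers determine all GW-invariants of the quintic,
although a linear relation of the kind conjectured by Hu and Li holds in no genus above two.
The formula comes from an identity of homology classes that is valid for every smooth
complete intersection.
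\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Summary}

The {\tt main component} $\ov\M^0_{g,l}(\P^n,d)$ of the space $\ov\M_{g,l}(\P^n,d)$ of stable maps
is the closure of the set of maps $u$ with smooth domain and $H^1(u^*\O(1))=0$.
The last condition is automatic if $d>2g-2$.
The main component is either empty or irreducible of the expected dimension.
On any proper birational model of it on which the zeroth Fitting ideal of $R^1\pi_*\ev^*\O(a)$
is invertible, the sheaf $\pi_*\ev^*\O(a)$ is locally free.
Here $\pi$ is the universal curve and $\ev$ is the universal map.
The push-forward of its Euler class does not depend on the model; see \cite{VZ,HL,CMMP}.

Let $N_g(d)$ be the genus-$g$ degree-$d$ GW-invariant of a smooth quintic in~$\P^4$, and put
$$N_g^0(d)=\big\langle e\big(\pi_*\ev^*\O(5)\big),\big[\ov\M^0_g(\P^4,d)\big]\big\rangle.$$
In genus zero the two numbers agree. In genus one,
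\begin{equation}\label{LZ_e}
N_1(d)=N_1^0(d)+\frac1{12}N_0^0(d).
\end{equation}
Li and Zinger proved this in~\cite{LZ1} under a rigidity assumption and in~\cite{LZ2} without it.
Chang and Li~\cite{CL} gave an algebraic proof.

Hu and Li expected the numbers $N_h^0(d)$ to determine the GW-invariants in every genus.
Their Conjecture~1.1 in~\cite{HL} asserts that, for $d>2g-2$, $N_g(d)$ is a linear combination of
$N_0^0(d),\ldots,N_g^0(d)$ with coefficients independent of~$d$.
The coefficients predicted by Zinger, as recorded in~\cite{CMMP}, are the degenerate contributions
of~\cite{Pa}:
$$\big(2\sin(x/2)\big)^{2h-2}=\sum_{g\ge h}C_{g,h}\,x^{2g-2}.$$
Lee, Li, and Oh~\cite{LLO} obtained a genus-two analogue of~\eqref{LZ_e} for quasimap invariants.
Xu~\cite{Xu} has recently defined reduced invariants in all genera by symplectic perturbations,
without reference to the main component.

The first theorem below is the extension of~\eqref{LZ_e} to all $g$ and~$d$. Let
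$$F_g=\sum_{d\ge1}N_g(d)q^d,\qquad F_g^0=\sum_{d\ge1}N_g^0(d)q^d,\qquad D=q\frac{d}{dq}.$$

\begin{thm}\label{main_thm}
For every $g\ge0$,
\begin{equation}\label{main_e}
F_g=\sum_{h=0}^gC_{g,h}F_h^0+Q_g,
\end{equation}
where $Q_g$ is a finite $\Q$-linear combination of the monomials $q^b$ with $1\le b\le 2g-2$
and of products
$$q^b\prod_{i=1}^rD^{j_i}F_{h_i}^0\qquad\hbox{with}\quad
r\ge1,\quad b\ge4,\quad b+2\sum_{i=1}^rh_i\le 2g-2.$$
In particular, $Q_0=Q_1=0$, and $Q_2$ is a polynomial in $q$ of degree at most~$2$.
Up to a polynomial in $q$ of degree at most~$4$,
$$Q_3=2875\,q^4\Big(\frac12(DF_0^0)^2-2F_0^0\Big).$$
\end{thm}

Thus $N_2(d)=N_2^0(d)+\frac1{240}N_0(d)$ for $d\ge3$, while for $d\ge5$
\begin{equation*}\begin{split}
N_3(d)={}&N_3^0(d)-\frac1{12}N_2^0(d)+\frac1{6048}N_0(d)\\
&-5750\,N_0(d-4)+\frac{2875}{2}\sum_{d_1+d_2=d-4}\!\!d_1d_2N_0(d_1)N_0(d_2),
\end{split}\end{equation*}
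where $d_1,d_2\ge1$.
The coefficients of $Q_g$ are built from integrals over spaces of maps of degree at most $2g-2$.
We do not obtain a closed formula for them in general.
However, the next theorem shows that they are not needed in order to recover~$F_g$.

Define the periods $I_0,\ldots,I_3$ and the mirror map by
$$\sum_{i=0}^3I_i(y)w^i\equiv\sum_{d\ge0}y^{d+w}
\frac{\prod_{r=1}^{5d}(5w+r)}{\prod_{r=1}^d(w+r)^5}\pmod{w^4},
\qquad t=\frac{I_1}{I_0},\qquad q=e^t.$$
We regard these functions as germs at a small positive value $y_0$ of~$y$.
Let $\K$ be the field generated over $\C(y)$ by the periods and their derivatives, and let
$\A=\K[F_1]$.
Since $F_1$ is known in closed form~\cite{Zi}, this is an explicit ring.

\begin{thm}\label{det_thm}
(1) The function $q$ is transcendental over~$\A$, and each $F_g^0$ lies in $\A[q]$.
The series $F_g$ is the constant term of
$$\sum_{h=0}^gC_{g,h}F_h^0\in\A[q]$$
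as a polynomial in $q$ over~$\A$.
In particular, for any $d_0$, the numbers $N_h^0(d)$ with $h\le g$ and $d\ge d_0$
determine $N_g(d)$ for all $d\ge1$.\\
(2) The series $F_g$ with $g\ge0$ and $F_g^0$ with $g\ge3$, taken together,
are linearly independent modulo $\C[q]$.
In particular, if $g\ge3$, there are no constants $c_0,\ldots,c_g$ such that
$N_g(d)=\sum_hc_hN_h^0(d)$ for all large~$d$.
\end{thm}

\subsection{Complete Intersections}\label{ci_subs}

We deduce Theorem~\ref{main_thm} from a statement about homology classes.
Let $Y\subset\P^n$ be a smooth complete intersection, cut out by polynomials $W_1,\ldots,W_m$
of degrees $a_1,\ldots,a_m$, where $m\ge0$.
On a model of the main component as above, these polynomials give a section of the vector bundle
$\bigoplus_j\pi_*\ev^*\O(a_j)$.
We denote the push-forward of its localized Euler class by
$$\big[\ov\M_{g,l}(Y,d)\big]^{\eul}\in H_*\big(\ov\M_{g,l}(Y,d);\Q\big).$$
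For a quintic and $l=0$, its degree is $N_g^0(d)$.

By a {\tt graph} $\Ga$ we mean a graph with white and black vertices in which every edge joins
vertices of different colors.
Each vertex $v$ carries a genus $g_v$, a degree $d_v\ge0$, and a set of $l_v$ marked points.
We write $k_v$ for the number of edges at $v$ and put $\ov\M_v=\ov\M_{g_v,l_v+k_v}(Y,d_v)$.
The graph is {\tt stable} if $2g_v+l_v+k_v\ge3$ whenever $d_v=0$.
Let $\ov\M_\Ga\subset\prod_v\ov\M_v$ be the preimage of the product $\Delta$ of
the diagonals of~$Y$, one for each edge, and let $\xi_\Ga$ be the gluing map on~$\ov\M_\Ga$.
For an edge~$i$, let $\psi_i$ be the first Chern class of the cotangent line on its black side.

\begin{thm}\label{cycle_thm}
There are classes $S_v(z)\in H_*(\ov\M_v;\Q)[z_1,\ldots,z_{k_v}]$, depending only on $Y\subset\P^n$
and $(g_v,d_v,l_v,k_v)$, such that for all $g,l\ge0$ and $d\ge1$
\begin{equation}\label{cycle_e}
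\big[\ov\M_{g,l}(Y,d)\big]^{\eul}=\sum_\Ga\frac1{|\Aut\,\Ga|}\,\xi_{\Ga*}\Delta^!
\Big(\prod_{v~\textnormal{white}}\!\!S_v(\psi)\times\!\!
\prod_{w~\textnormal{black}}\!\!\big[\ov\M_w\big]^{\vir}\Big).
\end{equation}
The sum is over connected stable graphs of total genus $g$ and degree $d$ with $l$ marked points.
Furthermore,\\
${}\quad$ (a) $S_v=0$ unless $d_v\le2g_v-2$;\\
${}\quad$ (b) the coefficient in $S_v$ of a monomial of degree $c$ has complex dimension
$\dim^{\vir}\ov\M_v+k_v+c$.
\end{thm}

The graph consisting of one black vertex contributes the virtual class of $\ov\M_{g,l}(Y,d)$.
By~(a), white vertices have positive genus, so all other terms involve only virtual classes
of lower genus.
The difference $\dim\ov\M_v-\dim^{\vir}\ov\M_v$ does not change when a marked point is added.
Hence (b) bounds $k_v$ in terms of $Y$ and~$g_v$.
For fixed $g$ and~$l$, only finitely many classes $S_v$ therefore occur as $d$ varies.
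The bound in~(a) is attained; see the end of Subsection~\ref{quartic_subs}.

Our proof uses no local equations for the moduli spaces.
We interpolate between the Euler class and the virtual class by coloring the components of the domain.
Obstructions supported on the white components are removed, and the others are kept.
Inclusion-exclusion over the colorings gives~\eqref{cycle_e}.
A white subcurve can contribute only if each of its components carries an obstruction
in some one-parameter smoothing, and this forces the inequality in~(a).

Several ingredients have antecedents.
The use of blowups of the Picard stack is from~\cite{CMMP}, which builds on~\cite{HL}.
Colored curves are an instance of the semigroup-valued curves of~\cite{Co}; see also~\cite{BS}.
Our way of removing obstructions is suggested by the contractions of subcurves in \cite{RSW,BC},
and Lemma~\ref{degree_lmm} uses the twisting familiar from limit linear series.
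Graph sums of a similar shape appear for other comparisons in \cite{CGL,GJR,Ne}.

\section{Preliminaries}

\subsection{Homology and Moduli Stacks}

All stacks are, possibly derived, Artin stacks locally of finite type over~$\C$.
They need not be separated.
If $\G$ is a constructible sheaf of $\Q$-vector spaces on $X$ and $\mathbb D_X$ is
the dualizing complex, let
$$H_i(X;\G)=\Hom\big(\G[i],\mathbb D_X\big).$$
This group is contravariant in~$\G$, and $H_*(X)=H_*(X;\Q)$ is Borel-Moore homology.
It does not see the derived structure.

We use the following facts from~\cite{Kh}; see also \cite[Appendix~A]{MMSV}.
A quasi-smooth morphism $f\colon X'\lra X$ of relative virtual dimension $r$ induces a map
$f^*\mathbb D_X[2r]\lra\mathbb D_{X'}$, and thus a pull-back
$f^!\colon H_*(X;\G)\lra H_{*+2r}(X';f^*\G)$ that is natural in~$\G$.
A representable proper morphism induces a push-forward in the other direction, also natural in~$\G$.
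We write $f^!$ for the pull-back by any derived base change of $f$ as well.
These pull-backs are compatible with composition, derived base change, proper push-forward,
and products.
They recover the usual virtual classes and localized Euler classes.
If the classical truncation of a quasi-smooth stack is smooth, its virtual class is
the Euler class of the obstruction bundle.
Every morphism between smooth stacks is quasi-smooth.

Fix $Y\subset\P^n$ as in Subsection~\ref{ci_subs}.
For a given genus, degree, and number of marked points, we have morphisms
$$\M\lra\fP\lra\fC.$$
Here $\fC$ is the stack of marked prestable curves~$C$, and $\fP$ is the stack of pairs $(C,L)$ in which
$L$ is a line bundle of nonnegative degree on each component. Both are smooth.
The stack $\M$ consists of all maps $u\colon C\lra Y$, stable or not, and $L=u^*\O(1)$.
We use the same letters for disconnected curves; the stacks are then products over
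the connected components.

\subsection{Colorings}

A {\tt subcurve} $Z\subset C$ is a union of irreducible components, possibly empty.
We write $|Z|$ for the number of these components and $Z^c$ for the union of the others.

A {\tt puncture set} on a family of prestable curves is a union $A$ of finitely many sections
of the smooth locus, possibly none.
It colors a component of a fiber {\tt black} if the component meets~$A$, and {\tt white} otherwise.
A {\tt coloring} of the family is a choice of colors in all geometric fibers that
arises in this way \'etale locally on the base.
Two sections that meet the same component of one fiber do so in all nearby fibers.
If a set of sections meets all components of one fiber, then the same is true nearby,
since ampleness is an open condition.
Colorings are therefore classified by a representable \'etale morphism of finite type
$$p\colon\fC^{\col}\lra\fC,$$
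which is not separated.
Its fiber over $C$ has one point $\lr Z$ for each subcurve~$Z$, namely the coloring with white part~$Z$.
It has an all-white section and an all-black section.

Let $\xi\colon\fC^{\dec}\lra\fC$ be the stack of curves with a decomposition $Z\cup Z^c$
into two flat families of subcurves.
This is a union of gluing maps, and it is finite and unramified.
Over a small versal deformation $S$ of~$C$, it is the disjoint union of the subspaces $S_Z\subset S$
on which the nodes in $Z\cap Z^c$ persist.
Thus $p$ and $\xi$ have the same fibers.

\begin{lmm}\label{mobius_lmm}
There is an isomorphism of sheaves $\mu\colon\xi_*\Q\lra p_!\Q$ that sends the generator
of the stalk at $C$ corresponding to $Z$ to
$$\delta_Z=\sum_{Z'\subset Z}(-1)^{|Z|-|Z'|}\lr{Z'}.$$
Furthermore, $\sum_Z\delta_Z=\lr C$.
\end{lmm}

{\it Proof:}
Identify the stalk of $p_!\Q$ at $C$ with the ring $\Q[x_c]/(x_c^2-x_c)$, with one variable for each
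component~$c$, by $\lr Z=\prod_{c\subset Z^c}x_c$. Then
$$\delta_Z=\prod_{c\subset Z}(1-x_c)\prod_{c\subset Z^c}x_c.$$
These are the primitive idempotents, so they form a basis and add up to $1=\lr C$.

The element $\delta_Z$ extends to a section of $p_!\Q$ over~$S$.
Its germ at a nearby curve is its image under the ring homomorphism that sends $x_c$ to the variable of
the component into which $c$ deforms.
This image is zero if a node in $Z\cap Z^c$ is smoothed.
Otherwise, it is the idempotent of the deformed subcurve.
Thus $\delta_Z$ defines a map $\Q_{S_Z}\lra p_!\Q$ that is given by the stated formula on every stalk.
These local maps therefore glue.\qed

For any $X\lra\fC$, denote the base changes by $X^{\col}$ and~$X^{\dec}$.
Adjunction and Lemma~\ref{mobius_lmm} give
\begin{equation}\label{mobius_e}
H_*(X^{\col})=H_*(X;p_!\Q)\cong H_*(X;\xi_*\Q)=H_*(X^{\dec}).
\end{equation}
Since this isomorphism is induced by a map of coefficient sheaves, it commutes with
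proper push-forward and quasi-smooth pull-back in~$X$.
It also commutes with products, since $\delta_{Z\sqcup Z'}=\delta_Z\otimes\delta_{Z'}$
on a disjoint union of curves.

The stack $\M^{\dec}$ is the union of the quotients $\M_\Ga/\Aut\,\Ga$ over all graphs~$\Ga$.
Here $\M_\Ga$ is defined like $\ov\M_\Ga$, but without stability, and the white and black vertices
stand for the connected components of $Z$ and~$Z^c$.
By~\eqref{mobius_e}, a class $\Om\in H_*(\M^{\col})$ determines classes $\Om_\Ga\in H_*(\M_\Ga)$.
If $\Ga$ has no white vertex, $\Om_\Ga$ is the restriction of $\Om$ to the all-black section.
By the last claim of Lemma~\ref{mobius_lmm}, the restriction to the all-white section is the locally finite sum
\begin{equation}\label{white_e}
\Om|_{\textnormal{white}}=\sum_\Ga\frac1{|\Aut\,\Ga|}\,\xi_{\Ga*}\Om_\Ga.
\end{equation}

\subsection{Components of the Proof}

Let $\gamma\colon\fC'\lra\fC$ be the map that glues $k$ pairs of marked points. Then
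\begin{equation}\label{glue_e}
\M\times_{\fC}\fC'=\M'\times_{Y^{2k}}Y^k,
\end{equation}
where $\M'$ is the stack of maps over~$\fC'$, with all distributions of the degree.

\begin{prp}\label{class_prp}
There are classes $\Om\in H_*(\M^{\col})$, of the virtual dimension of~$\M$, with the following properties:\\
${}\quad$ ($\Om1$) over stable maps, $\Om$ restricts to $[\ov\M_{g,l}(Y,d)]^{\vir}$ on the all-black section
and to $[\ov\M_{g,l}(Y,d)]^{\eul}$ on the all-white section;\\
${}\quad$ ($\Om2$) for disconnected curves, $\Om$ is the product of the classes of the connected components;\\
${}\quad$ ($\Om3$) $\gamma^!\Om=\Delta^!\Om$ on the open set of those colorings of~\eqref{glue_e}
for which all $2k$ glued points lie on black components.
\end{prp}

Given a white vertex $v$ with $k=k_v$ edges, let $\Ga(v)$ be the graph obtained by ending each edge at
its own black vertex, of genus zero and degree zero, with one new marked point.
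Consider the open substack of $\M_{\Ga(v)}$ on which the white map is stable and each black curve is
a single sphere.
It is $\ov\M_v\times B\bT$, where $\bT=(\C^*)^k$.
We define
$$S_v=\Om_{\Ga(v)}\big|_{\ov\M_v\times B\bT}\in H_*(\ov\M_v\times B\bT)=H_*(\ov\M_v)[z_1,\ldots,z_k],$$
where $z_i$ is the first Chern class of the cotangent line of the $i$th sphere at its node.

\begin{prp}\label{factor_prp}
For every connected stable graph $\Ga$,
$$\Om_\Ga\big|_{\ov\M_\Ga}=\Delta^!\Big(\prod_{v~\textnormal{white}}\!\!S_v(\psi)\times\!\!
\prod_{w~\textnormal{black}}\!\!\big[\ov\M_w\big]^{\vir}\Big).$$
\end{prp}

\begin{prp}\label{vanish_prp}
For the classes $\Om$ constructed in Subsection~\ref{class_subs}, $S_v=0$ if $d_v>2g_v-2$.
\end{prp}

Equation~\eqref{white_e} and these three propositions give~\eqref{cycle_e} and part~(a) of
Theorem~\ref{cycle_thm}.
Part~(b) holds because $\Om_{\Ga(v)}$ has dimension $\dim^{\vir}\ov\M_v$ and $B\bT$ has dimension~$-k$.
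We prove the propositions in Section~\ref{class_sec} and turn to the quintic in Section~\ref{quintic_sec}.

\section{On the Interpolating Classes}\label{class_sec}

\subsection{Setup}\label{setup_subs}

Let $\ba=\{1,a_1,\ldots,a_m\}$.
Suppose $\pi\colon C\lra S$ is a family of prestable curves with a line bundle $L$ and a puncture set~$A$.
We put
$$\T_a=R^1\pi_*\big(L^a|_{C-A}\big)=\varinjlim_NR^1\pi_*L^a(NA).$$
This is a quotient of $R^1\pi_*L^a$. It is coherent and commutes with every base change.

\begin{lmm}\label{dual_lmm}
Suppose $S$ is the spectrum of a finite-dimensional local $\C$-algebra, $Z$ is the white subcurve, and
$\omega_C$ is the dualizing sheaf of the scheme $C$ over~$\C$.
Under Serre duality, the dual vector space of $\T_a$ is the space of sections of $\omega_C\otimes L^{-a}$
supported on~$Z$.
The support of any section of this sheaf is a subcurve.
\end{lmm}

{\it Proof:}
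The scheme $C$ is a projective Cohen-Macaulay curve.
Thus $\omega_C$ has no embedded points, which gives the last claim.
The dual of $\T_a$ is $\bigcap_NH^0(\omega_C\otimes L^{-a}(-NA))$.
By Krull's intersection theorem, it consists of the sections whose support misses~$A$.
These are the sections supported on~$Z$.\qed

We call two puncture sets {\tt equivalent} if they define the same quotients $\T_a$ for all $a\in\ba$.
A quotient of a coherent sheaf is determined by its restrictions to Artinian subschemes.
Lemma~\ref{dual_lmm} therefore has the following consequences:\\
${}\quad$ ($\T1$) puncture sets that induce the same coloring are equivalent;\\
${}\quad$ ($\T2$) if $A$ and $A'$ are equivalent, then $A\cup A'$ is equivalent to both;\\
${}\quad$ ($\T3$) normalizing a family of nodes whose branches are both black does not change~$\T_a$.

Let $\I$ be the product of the zeroth Fitting ideals of the sheaves $\T_a$ with $a\in\ba$.
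We call the family {\tt resolved} if $\I$, and thus each of its factors, is invertible.
A coherent sheaf with invertible zeroth Fitting ideal is locally the cokernel of an injective
square matrix \cite[Lemma~1]{Li}.
Suppose the family is resolved, $a\in\ba$, and $R\pi_*L^a=[V_0\lra V_1]$ is a local presentation by
vector bundles. Then
\begin{equation}\label{kernel_e}
V_1'=\ker(V_1\lra\T_a)
\end{equation}
is a vector bundle of the same rank as~$V_1$, and the determinant of its inclusion generates
the Fitting ideal.
Thus $V_1'$ commutes with base change to any other resolved family.

Let $\cL=\bigoplus_{a\ge0}L^a$.
We form the homotopy fiber product of sheaves of commutative dg-algebras on~$S$, graded by~$a$,
\begin{equation}\label{ring_e}
\R=R\pi_*\cL\times_{R\pi_*(\cL|_{C-A})}\pi_*(\cL|_{C-A}).
\end{equation}
Its part $\R_a$ is the homotopy fiber of $R\pi_*L^a\lra\T_a[-1]$.
For a resolved family and $a\in\ba$, it is locally the complex $[V_0\lra V_1']$.
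Let $\V(\R_a)$ be the derived scheme of its sections; locally this is the derived zero locus in $V_0$ of the map to~$V_1'$.
The polynomials $W_j$ and the multiplication of $\R$ define a morphism
$$W\colon\V(\R_1)^{n+1}\lra\prod_{j=1}^m\V(\R_{a_j})$$
over~$S$.
Via $\R\lra R\pi_*\cL$, a point of the source gives $n+1$ sections of~$L$.
We define $\bM_S$ to be the open part of the derived zero locus of $W$ on which these sections
have no common zero.

\begin{lmm}\label{derived_lmm}
Suppose the family is resolved.\\
(1) The classical truncation of $\bM_S$ is a closed subscheme of $\M\times_\fP S$.\\
(2) The morphism $\bM_S\lra S$ is quasi-smooth, of relative virtual dimension
$(n+1)\chi(L)-\sum_j\chi(L^{a_j})$.\\
(3) The derived scheme $\bM_S$ commutes with base change between resolved families.
It is canonically defined even if $A$ is given only \'etale locally and up to equivalence.
\end{lmm}

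{\it Proof:}
(1) The zero locus of $V_0\lra V_1'$ is closed in the zero locus of $V_0\lra V_1$.

(2) The relative tangent complex at a point over $s\in S$ is the homotopy fiber of
$$dW\colon\R_1|_s^{\oplus(n+1)}\lra\bigoplus_j\R_{a_j}|_s.$$
We need to show that $dW$ is onto on~$H^1$.
By~\eqref{ring_e}, there is an exact triangle of $\R$-modules
$$\R\lra\pi_*(\cL|_{C-A})\lra\pi_*\big(\cL(\infty A)/\cL\big).$$
The last term is the flat sheaf of polar parts along~$A$, on which $\R$ acts through $R\pi_*\cL$.
Since the middle term is a sheaf, the polar parts on $C_s$ surject onto $H^1(\R|_s)$.
On polar parts, $dW$ is multiplication by the Jacobian matrix of $W$ along the map to~$Y$.
It is onto because $Y$ is smooth.

(3) The base change map of $\R$ is a map of algebras and a quasi-isomorphism in the degrees $a\in\ba$.
The same holds for the restriction map associated with an inclusion $A\subset A'$ of equivalent
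puncture sets.
Both maps thus induce isomorphisms of the derived schemes.
By~($\T2$), an equivalence class of puncture sets is directed by inclusion.
The colimit of $\bM_S$ over this directed set involves no choices and is functorial in~$S$,
so it descends along \'etale covers.\qed

\subsection{Proof of Proposition~\ref{class_prp}}\label{class_subs}

By~($\T1$), the ideal $\I$ is defined on $\fP^{\col}$.
Let $\wt\fP$ be its blowup, which is empty over the connected components on which $\I=0$.
By Lemma~\ref{derived_lmm}, there are a quasi-smooth morphism $\rho\colon\bM\lra\wt\fP$ and
a representable proper morphism $\iota\colon\bM\lra\M^{\col}$. We put
$$\Om=\iota_*\rho^!\big[\wt\fP\big].$$
Since $\rho^!$ commutes with proper push-forward, any further proper birational modification of
$\wt\fP$ gives the same class.

(1) On the all-black section, $C-A$ is affine over the base.
Thus $\T_a=0$, $\R=R\pi_*\cL$, and $\bM$ is the derived stack of maps to~$Y$.
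Its class is the virtual class.

On the all-white section, $A=\emptyset$ and $\R_a=\pi_*L^a$ is a vector bundle on $\wt\fP$ for $a\in\ba$.
The locus of stable maps to $\P^n$ in the total space of $\R_1^{\oplus(n+1)}$ is integral or empty.
By Lemma~\ref{derived_lmm}(1) for $\P^n$, it is proper over $\ov\M_{g,l}(\P^n,d)$.
It is an isomorphism over the maps with smooth domain and $H^1(L)=0$,
since a nonzero section of $L$ then forces $H^1(L^a)=0$.
It is therefore a model of the main component, and $\bM$ is the derived zero locus of
the section $W$ of $\bigoplus_j\pi_*L^{a_j}$ on it.
This proves~($\Om1$).

(2) For a disjoint union of curves, the sheaves $\T_a$ are direct sums.
The ideal~$\I$, its blowup, the algebra~$\R$, and $\bM$ are then products. This proves~($\Om2$).

(3) We now restrict to colorings for which the glued points are black.
We first show that $\wt\fP$ is transverse to~$\gamma$.
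Let $S_0$ be the base of a formal versal deformation of $(C,L)$ that preserves the $k$ glued nodes.
Trivialize $L$ near these nodes and replace each equation $xx'=0$ by $xx'=\ups_i$.
This plumbing gives a versal deformation over $S=S_0[[\ups_1,\ldots,\ups_k]]$.
Modulo any power of the maximal ideal, the complement of the $k$ nodes in this family,
together with its line bundle, is pulled back from~$S_0$.
This complement contains the white subcurve.
By Lemma~\ref{dual_lmm}, $\I$ is thus pulled back from $S_0$ modulo every power of the maximal ideal,
and so it is pulled back from~$S_0$.

Blowups commute with flat base change.
It follows that $\ups_1,\ldots,\ups_k$ is a regular sequence on~$\wt\fP$ and that its zero locus is
the blowup $\wt\fP_\gamma$ of the restriction of~$\I$.
Hence $\gamma^![\wt\fP]=[\wt\fP_\gamma]$.
By~($\T3$), $\wt\fP_\gamma$ is a $(\C^*)^k$-torsor over the blowup $\wt\fP'$ for the unglued curves.
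The torsor records the identifications of the fibers of $L$ at the glued points.

Choose $A$ away from the glued points, and let $\cL_x$ be the product of the fibers of $\cL$ at the $k$ nodes.
Each of the three algebras in~\eqref{ring_e} is the homotopy fiber product, over $\cL_x\times\cL_x$,
of $\cL_x$ and the corresponding algebra of the unglued curve.
For the two derived direct images, this is the normalization sequence.
For $\pi_*(\cL|_{C-A})$, it follows from the same sequence and~($\T3$).
The same is then true of~$\R$. Therefore
$$\bM\times_{\wt\fP}\wt\fP_\gamma=\bM'\times_{Y^{2k}}Y^k$$
as derived stacks over~$\wt\fP'$.
Property~($\Om3$) now follows from the compatibility of pull-backs with base change and composition.\qed

\subsection{Proof of Proposition~\ref{factor_prp}}

If $\Ga$ has no edges, the claim is the definition of $S_v$ or~($\Om1$).
Suppose it has $k\ge1$ edges.
Let $\bT=(\C^*)^k$, and let $\fC_\Ga$ be the product of the stacks of curves of the vertices of~$\Ga$.

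(1) Let $\Ga_0$ be the disjoint union of the graphs $\Ga(v)$ and of the black vertices $w$ of~$\Ga$,
with the edges at each $w$ turned into marked points.
Let $\gamma$ glue the new marked points of the graphs $\Ga(v)$ to these points.
The glued curve is again decomposed according to~$\Ga$, with the spheres absorbed into the black subcurve.
Thus $\gamma$ induces a map
$$j\colon\fC_\Ga\times B\bT\lra\fC_\Ga$$
that inserts a black sphere at each edge.
The glued nodes do not lie in $Z\cap Z^c$.
Hence $\gamma$ is transverse to $\fC_\Ga\lra\fC$ along this locus, and $j$ is an open part of the derived
base change of~$\gamma$.

Every coloring that occurs in $\delta_Z$ is black on~$Z^c$, which contains the glued points.
We may therefore apply~\eqref{mobius_e} to~($\Om3$).
Together with ($\Om2$) and~($\Om1$), this gives
\begin{equation}\label{insert_e}
j^!\Om_\Ga=\Delta^!\Om_{\Ga_0}=\Delta^!\Big(\prod_vS_v(z)\times\prod_w\big[\ov\M_w\big]^{\vir}\Big)
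\end{equation}
on the open locus $\ov\M_\Ga\times B\bT$, where the spheres are contracted and the rest of the map is stable.

(2) Multiply the black curves by~$\bA^1$ and blow up the points $(x_i,0)$, where $x_i$ is the point
corresponding to the edge~$i$.
Mark the proper transforms of the lines $x_i\times\bA^1$.
This defines a morphism
$$h\colon\fC_\Ga\times\bA^1\lra\fC_\Ga.$$
Its restriction to $1\in\bA^1$ is the identity.
Its restriction to $0$ is $j\circ\sigma$, where $\sigma$ is the section of $\fC_\Ga\times B\bT\lra\fC_\Ga$
given by the exceptional spheres $\P(T_{x_i}\oplus\C)$.
The tangent line of such a sphere at its new marked point is~$T_{x_i}$. Thus $\sigma^*z_i=\psi_i$.

In the base change of $\M_\Ga$ by~$h$, the maps obtained from stable maps by composing with the blowdown
form an open substack $\ov\M_\Ga\times\bA^1$.
By homotopy invariance, the class $h^!\Om_\Ga$ on it has the same pull-backs to $0$ and to~$1$.
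Hence $\Om_\Ga=\sigma^!j^!\Om_\Ga$ on~$\ov\M_\Ga$.
The proposition now follows from~\eqref{insert_e}.\qed

\subsection{Proof of Proposition~\ref{vanish_prp}}

Let $v$ be a white vertex such that $k_v\ge1$ or $d_v>2g_v-2$.
A point of $\M_{\Ga(v)}$ gives a pair $(C,L)$ and a connected subcurve~$Z$.
A {\tt smoothing} of this point is a deformation of $(C,L)$ over $\C[[\varpi]]$ with smooth generic fiber.
For each subcurve $Z'\subset Z$, the coloring $\lr{Z'}$ extends over the smoothing and defines
modules~$\T_{a,Z'}$.
They have finite length, because the generic fiber is either black or has $H^1(L^a)=0$.
We call a component $c\subset Z$ {\tt idle} for the smoothing if
$$\T_{a,Z'}=\T_{a,Z'-c}\qquad\hbox{for all } a\in\ba \hbox{ and } c\subset Z'\subset Z.$$
Proposition~\ref{vanish_prp} is immediate from the next two lemmas.

\begin{lmm}\label{idle_lmm}
Let $U\subset\M_{\Ga(v)}$ be open.
If every smoothing of every point of $U$ has an idle component, then $\Om_{\Ga(v)}|_U=0$.
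\end{lmm}

{\it Proof:}
(1) If $k_v\ge1$, we discard the all-white section of $\fP^{\col}$.
It is open and closed and does not occur in~$\delta_Z$.
In either case, $\I$ is now the unit ideal over smooth curves.
Over a small chart of~$\fP$, finitely many sections cover~$\fP^{\col}$.
Blow up the product of the pull-backs of $\I$ by these sections.
By the universal property of blowing up, the results glue to a proper birational morphism $B\lra\fP$.
The induced map $B^{\col}\lra\wt\fP$ is proper and birational.
Thus $\Om$ is the push-forward of the corresponding class
$$\Om_B\in H_*(\M_B;p_!\Q),\qquad\hbox{where}\quad\M_B=\M\times_\fP B.$$
Let $p'\colon B'\lra B$ be the \'etale quotient of $B^{\col}$ in which two germs of colorings are identified
if their puncture sets are equivalent.
By Lemma~\ref{derived_lmm}(3), $\bM$ is defined over~$B'$.
Hence $\Om_B$ is the image of a class in $H_*(\M_B;p'_!\Q)$.
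It is therefore enough to show that the composite
$$\xi_!\Q_U\lra p_!\Q\lra p'_!\Q$$
vanishes on~$\M_B$.
This is a map of sheaves, so we can check this on stalks.

(2) Fix a point of $U$ and a point $\beta\in B$ over its image in~$\fP$.
Choose an arc in $B$ through $\beta$ whose generic point lies over a smooth curve.
Let $c$ be an idle component for the resulting smoothing.
For $c\subset Z'\subset Z$, the bundle~\eqref{kernel_e} for $\lr{Z'}$ is contained in the one for $\lr{Z'-c}$.
These bundles commute with restriction to the arc, where the inclusion is an isomorphism.
Its determinant is thus nonzero at~$\beta$, and the inclusion is an isomorphism near~$\beta$.
So $\lr{Z'}$ and $\lr{Z'-c}$ have the same image in~$B'$, and the terms of $\delta_Z$ cancel in pairs.\qed

\begin{lmm}\label{degree_lmm}
Suppose a smoothing has no idle component. Then $d_v\le2g_v-2$.
If equality holds and $c\subset Z$ is a smooth component of positive degree, then $L|_c\otimes\omega_c^{-1}$
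is the line bundle of a divisor supported on the points where $c$ meets the rest of~$Z$.
\end{lmm}

{\it Proof:}
(1) Let $X$ be the minimal resolution of the total space.
Its central fiber is reduced and is obtained from $C$ by inserting chains of spheres at some nodes.
The line bundle $L$ and the relative dualizing sheaf $K$ of $X$ are pulled back from the smoothing.

Choose $N$ so that $\varpi^N$ annihilates all $\T_{a,Z}$.
By Lemma~\ref{dual_lmm}, the dual of $\T_{a,Z'}$ is the space of sections $\eta$ of $K\otimes L^{-a}$ modulo
$\varpi^N$ on the smoothing that are supported on~$Z'$.
Since no component is idle, every component of $Z$ lies in the support of some $\eta$ for $Z'=Z$ and
some $a\in\ba$.

For each such~$\eta$, let $\Phi_\eta\ge0$ be the polar divisor of $\varpi^{-N}\eta$ on~$X$.
If $c$ is a component of~$\Phi_\eta$, the leading term of $\varpi^{-N}\eta$ is a nonzero section of
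$K\otimes L^{-a}(\Phi_\eta)|_c$.
Let $\Phi=\sum_c\varphi(c)\,c$ be the componentwise maximum of the divisors~$\Phi_\eta$.
If $\varphi(c)>0$, choose $\eta$ that attains the maximum at~$c$.
Since $\Phi-\Phi_\eta$ is effective and does not contain~$c$, and $L\cdot c\ge0$,
\begin{equation}\label{ineq_e1}
0\le(K-aL+\Phi_\eta)\cdot c\le(K-L+\Phi)\cdot c.
\end{equation}
The function $\varphi$ is positive on the components of $Z$ and zero on those of~$Z^c$.

Let $\Si$ be the union of the components of $\Phi$ that lie over~$Z$.
Then $\varphi$ vanishes on every other component that meets~$\Si$.
For each point $x$ at which $\Si$ meets such a component, let $c_x\subset\Si$ be the component through~$x$.
Since the central fiber has intersection number zero with each of its components,
\begin{equation}\label{ineq_e2}
\Phi\cdot\Si=-\sum_x\varphi(c_x)\le-\sum_x1=\Si\cdot\Si.
\end{equation}
The curve $\Si$ is obtained from a partial normalization of $Z$ by adding chains of spheres:
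at nodes, as tails, or as separate connected components.
Thus $\chi(\O_\Si)\ge\chi(\O_Z)$.
Summing~\eqref{ineq_e1} over $\Si$ and using adjunction, we obtain
$$d_v=L\cdot\Si\le(K+\Phi)\cdot\Si\le(K+\Si)\cdot\Si=-2\chi(\O_\Si)\le2g_v-2.$$

(2) Suppose $d_v=2g_v-2$. Then \eqref{ineq_e1}, for every $c\subset\Si$, and \eqref{ineq_e2} are equalities.
For $c$ as in the statement, this forces $a=1$ and $\Phi_\eta=\Phi$ near~$c$. Thus
$$L|_c\cong K(\Phi)|_c\cong\omega_c\Big(\sum_x\big(1+\varphi(c'_x)-\varphi(c)\big)x\Big),$$
where $x$ runs over the points at which $c$ meets another component $c'_x$ of the central fiber.
Suppose $x$ lies over $Z\cap Z^c$.
Follow the chain at $x$ from $c$ to the first component with $\varphi=0$.
By equality in~\eqref{ineq_e1}, $\varphi$ is linear along this path.
By equality in~\eqref{ineq_e2}, its last nonzero value is~$1$.
Hence $\varphi(c'_x)=\varphi(c)-1$, and the coefficient of $x$ is zero.\qed

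\section{On the Euler Numbers of a Quintic Threefold}\label{quintic_sec}

\subsection{Curves of Low Degree}

The numbers $N_g(d)$ and $N_g^0(d)$ do not depend on the quintic, so from now on $Y$ is a very general one.
By~\cite{Ka}, it contains a smooth rational curve of every degree with normal bundle $\O(-1)^{\oplus2}$.
It contains exactly $2875$ lines, all with this normal bundle.
We denote the hyperplane class by~$H$.

The planes through a line in $Y$ form a copy of~$\P^2$, and each cuts out a residual quartic curve.
Every plane quartic in $Y$ arises in this way from a unique line.
We call a plane quartic {\tt good} if it is smooth or its only singularity is one node.

\begin{lmm}\label{curves_lmm}
All but finitely many of the residual quartics are good.
Apart from the good quartics, $Y$ contains only finitely many integral curves of degree at most~$4$.
Near a good quartic, the Hilbert scheme of $Y$ is isomorphic to an open subset of the corresponding~$\P^2$.
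\end{lmm}

{\it Proof:}
Fix a line and a plane through it.
The linear map from the quintic forms vanishing on the line to the residual quartic forms is onto,
and the forms that are not good have codimension two.
The first claim follows by counting dimensions.

An integral curve $C$ of degree $b\le4$ that is not a plane quartic has arithmetic genus $h\le1$.
It is a local complete intersection with $H^1(\O_C(1))=0$.
Such curves in $\P^4$ thus form a family of dimension $5b+1-h$.
By~\cite{GLP}, the restriction $H^0(\O_{\P^4}(5))\lra H^0(\O_C(5))$ is onto, so $C$ imposes
$5b+1-h$ conditions on quintics.
This gives the second claim.

An infinitesimal deformation of a plane quartic in $\P^4$ is again a plane quartic.
If it lies in~$Y$, it determines a deformation of the residual line, which must be trivial.
This gives the last claim.\qed

\subsection{The Contribution of the Plane Quartics}\label{quartic_subs}

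\begin{lmm}\label{quartic_lmm}
Suppose $(g_v,d_v,l_v)=(3,4,0)$, and let $\ev\colon\ov\M_v\lra Y^k$ be the evaluation map, where $k=k_v$.
If $k=1$, then $\ev_*S_v=-2875\,z_1[Y]$.
If $k=2$, then $\ev_*S_v$ does not involve~$z$, and the $H^2(Y)\otimes H^2(Y)$-component of its
Poincar\'e dual is $-2875\,H\otimes H$.
\end{lmm}

{\it Proof:}
(1) Let $U_k\subset\ov\M_v$ be the open set of embedded good quartics with $k$ distinct smooth points.
By Lemma~\ref{curves_lmm}, it is smooth of dimension $k+2$.
Its obstruction bundle $\Ob$ has fibers $H^1(N)\cong H^0(N)^*$, where $N$ is the normal bundle of the quartic
in~$Y$.
Thus $\Ob$ is the pull-back of $T^*\P^2$.

Let $X\subset\M$ be the open substack obtained from $U_k$ by allowing each marked point to move onto
its own contracted sphere.
It is a vector bundle over $X_0=U_k\times B\bT$, with the smoothing parameters $\ups_1,\ldots,\ups_k$ as
fiber coordinates.
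Its Euler class is $\prod_i(-\psi'_i-z_i)$, where $\psi'_i$ is the cotangent class on the quartic.
This is not a zero divisor on $H_*(X_0)$, so $H_*(X_0)\lra H_*(X)$ is injective.

Since the quartic $Z$ is irreducible, $\delta_Z=\lr Z-\lr\emptyset$.
The push-forward of $S_v|_{X_0}$ to $X$ is thus $\Om'-e(\Ob)\cap[X]$, where $\Om'$ is the value of $\Om$
on the coloring whose puncture set consists of the marked points.

(2) We compute $\Om'$ using a chart of $\fP$ at a point of~$X_0$.
Contracting the spheres gives a family $\ov C$ of irreducible curves of genus three, and $L$ descends to it.
The locus where $L\cong\omega_{\ov C}$ is cut out by three functions $f=(f_1,f_2,f_3)$.
Together with the parameters~$\ups_i$, they are part of a coordinate system.
By duality, $R^1\pi_*L=\O/(f)$, and so
$$R\pi_*L=\big[\O^3\stackrel{f}{\lra}\O\big],\qquad R^1\pi_*L^5=0.$$
Over $f=0$, the sections of $\omega\otimes L^{-1}$ are the multiples of one section.
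Near the node $xx'=\ups_i$, with $x$ a coordinate on~$Z$, this section is a unit times~$x$.
On the $i$th sphere it is therefore $\ups_i$ times a unit.
By Lemma~\ref{dual_lmm}, $\T_1=\O/(f,\ups)$.

Let $E$ be the exceptional divisor of the blowup of the ideal $(f,\ups)$.
Then $\R_1=[\O^3\lra\O(-E)]$.
The five sections of $L$ form a $3\times5$ matrix $s$ of rank~$3$.
The equation $fs=0$ in $\O(-E)^5$ thus cuts out the proper transform of $\{f=0\}$,
which is the blowup of $\{f=0\}$ along $\ups=0$.
Its obstruction bundle is the cokernel of $s$ twisted by~$\O(-E)$.
For the all-black coloring, the same holds without the blowup and the twist.
The remaining equation $W=0$ is transverse, since it imposes $18$ conditions on the $20$-dimensional family of
plane quartics and cuts out a smooth surface.
We conclude that $\Om'$ is the push-forward of
$$e\big(\Ob(-E)\big)=e(\Ob)-c_1(\Ob)E+E^2$$
from the blowup of $X$ along~$X_0$. Hence
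\begin{equation}\label{quartic_e}
S_v|_{U_1}=-\big(c_1(\Ob)+\psi'_1+z_1\big)\cap[U_1],\qquad S_v|_{U_2}=-[U_2].
\end{equation}

(3) Suppose $k=2$.
By Lemma~\ref{curves_lmm}, the image of $\ev$ has dimension~$4$, and the image of $\ov\M_v-U_2$ has
dimension at most~$3$.
By Theorem~\ref{cycle_thm}(b) and~\eqref{quartic_e}, $-\ev_*S_v$ is the sum, over all lines, of the classes
of the varieties of pairs of points on a common residual quartic.
Two general plane sections of $Y$ project to plane quintics in~$\P^2$, which meet in $25$ points.
Since $H^3=5$, each line contributes $H\otimes H$.

(4) Suppose $k=1$.
Let $Y'\subset Y$ be the union of the finitely many exceptional curves of Lemma~\ref{curves_lmm},
including the lines, and of the closure of the set of nodes of the good quartics.
It has dimension one.
The coefficients of $S_v$ have dimension at least two, so we can compute over $Y-Y'$.

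A map $u$ in $\ev^{-1}(Y-Y')$ that is not in $U_1$ has a nodal good quartic as its image.
Its domain consists of the normalization~$c$, of genus two, and a contracted subcurve of genus one attached
at a single point $x\in c$.
Such a map is not a limit of points of~$U_1$, because the limit would be the nodal quartic itself.
These maps therefore form an open set~$U'$.

We have $L|_c=\omega_c(x_1+x_2)$, where $x_1\neq x_2$ are the preimages of the node.
If some smoothing had no idle component, Lemma~\ref{degree_lmm} would give $x_1+x_2\sim2x$.
Then $x_1+x_2$ would be a canonical divisor and $L|_c=\omega_c^2$.
This is impossible, since $u|_c$ is birational onto its image.
By Lemma~\ref{idle_lmm}, $S_v|_{U'}=0$.

Over $Y-Y'$, the space $U_1$ consists of $2875$ copies of $Y-Y'$.
The class $c_1(\Ob)+\psi'_1$ is the canonical class of~$U_1$, and so it vanishes there.
The claim now follows from~\eqref{quartic_e}.\qed

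{\it Remark:}
Steps (1) and~(2) apply equally to smooth canonical curves of genus $g\ge3$ in hyperplanes of $Y=\P^g$.
In this case, $s$ is a $g\times(g+1)$ matrix, there is no equation~$W$, and $\Ob$ has rank one.
For $k=1$ we obtain $S_v|_{U_1}=-[U_1]\neq0$ with $d_v=2g-2$.

\subsection{Proof of Theorem~\ref{main_thm}}

We take the degree of~\eqref{cycle_e} with $l=0$, multiply by~$q^d$, and sum over~$d$.

(1) Consider a descendant invariant $\lr{\psi^{c_1}\gamma_1,\ldots,\psi^{c_k}\gamma_k}_{h,d}$ of $Y$
with $d,k\ge1$.
It vanishes unless $\sum_i(2c_i+\deg\gamma_i)=2k$.
In that case some insertion is a multiple of $1$, $\psi$, or~$H$.
It can be removed by the string, dilaton, or divisor equation.
By induction, the invariant equals $P(d)N_h(d)$ for a polynomial $P$ independent of~$d$.
Summing over the positive degrees of a black vertex of genus $h$ thus gives $P(D)F_h$.

(2) Delete from $\Ga$ the black vertices of positive degree.
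We call the connected components of what remains {\tt clusters}.
Every cluster contains a white vertex.
If a cluster has genus $h$ and degree~$b$, then
$$2h-2=\sum_{v~\textnormal{white}}\!\!(2g_v-2)+\!\!\sum_{w~\textnormal{black}}\!\!(2g_w-2+2k_w),$$
and the terms of the second sum are positive by stability.
By Theorem~\ref{cycle_thm}(a), a cluster can contribute only if $b\le2h-2$, and equality requires it to be
a single white vertex.
The same count for all of $\Ga$ shows that, if there is a cluster,
\begin{equation}\label{weight_e}
\sum_{\textnormal{clusters}}\!b+2\!\!\sum_{w~\textnormal{black},\,d_w>0}\!\!\!\!g_w\le2g-2.
\end{equation}

Let $T_{h,b,k}\in H_*(Y^k)[z_1,\ldots,z_k]$ be the sum of the contributions of all clusters of genus $h$ and
degree $b$ with $k$ ordered outgoing edges, weighted by their automorphisms and pushed forward
by the evaluation map.
In dimension, each white vertex contributes $2k_v$, each black vertex $k_w$, and each internal edge~$-3$.
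Hence the coefficient in $T_{h,b,k}$ of a monomial of degree $c$ has dimension $2k+c$.
It is supported on the image of $\ov\M_{h,k}(Y,b)$ in~$Y^k$.
This image has dimension at most $3$ if $b=0$.
By Lemma~\ref{curves_lmm}, it has dimension at most $k$ if $b=1,2,3$, and at most $k+2$ if $b=4$.
For $k\ge1$, we conclude that\\
${}\quad$ ($T1$) $T_{h,0,k}=0$ if $k\ge2$, and $T_{h,0,1}$ is dual to $\alpha_hz_1+\beta_hH$ for some
$\alpha_h,\beta_h\in\Q$;\\
${}\quad$ ($T2$) $T_{h,b,k}=0$ if $b=1,2,3$;\\
${}\quad$ ($T3$) $T_{h,4,k}=0$ if $k\ge3$, and $T_{h,4,2}$ does not involve~$z$.

(3) By~($T1$), a contributing graph with no cluster of positive degree has exactly one black vertex of positive
degree.
Put $\alpha=\sum_{h\ge1}\alpha_h\lambda^{2h}$ and $\beta=\sum_{h\ge1}\beta_h\lambda^{2h}$.
By the dilaton and divisor equations, the contribution of all such graphs to $\sum_g\lambda^{2g-2}N_g^0(d)$ is
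\begin{equation}\label{ghost_e}
\sum_{h,k\ge0}\frac{\lambda^{2h-2}}{k!}\big\langle(\alpha\psi+\beta H)^{\otimes k}\big\rangle_{h,d}
=e^{d\beta/(1-\alpha)}\sum_{h\ge0}\Big(\frac{\lambda}{1-\alpha}\Big)^{2h-2}N_h(d).
\end{equation}
We determine $\alpha$ and $\beta$ by restricting~\eqref{cycle_e} to one part of the moduli space.

Let $R\subset Y$ be a smooth rational curve of degree $d$ with normal bundle $\O(-1)^{\oplus2}$.
Consider a one-parameter family of stable maps to $\P^4$ whose limit lies in $\ov\M_h(R,1)$.
Its general member has one noncontracted component, which is birational to an integral curve~$R'$.
The flat limit of $R'$ contains $R$ and has the same cycle.
Thus $\chi(\O_{R'})\ge1$. It follows that $R'$ is smooth and rational and that its flat limit is~$R$.
This has two consequences.
First, $\ov\M_h(R,1)$ is open and closed in $\ov\M_h(Y,d)$, since $R$ is rigid.
Second, it is disjoint from the main component if $h\ge1$.
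The degree of the left-hand side of~\eqref{cycle_e} on $\ov\M_h(R,1)$ is therefore $1$ if $h=0$ and $0$ otherwise.

By \cite[Theorem~3]{FP}, the degree of the virtual class on $\ov\M_h(R,1)$ is~$C_{h,0}$.
If $d>2g-2$, the noncontracted component cannot belong to a white vertex in genus at most~$g$.
The identity~\eqref{ghost_e} also holds for the part of the moduli space lying over~$R$. Hence
$$e^{d\beta/(1-\alpha)}\Big(2\sin\frac{\lambda}{2(1-\alpha)}\Big)^{-2}=\lambda^{-2}+O(\lambda^{2g})
\qquad\hbox{if}\quad d>2g-2.$$
Comparing two values of $d$ and letting $g$ grow, we find that
$$\beta=0\qquad\hbox{and}\qquad\frac{\lambda}{1-\alpha}=2\arcsin\frac\lambda2.$$

(4) Let $P_g$ be the contribution to $F_g^0$ of the graphs that have a cluster of positive degree.
We have shown that
$$\sum_g\lambda^{2g-2}F_g^0=\sum_g\Big(2\arcsin\frac\lambda2\Big)^{2g-2}F_g+\sum_g\lambda^{2g-2}P_g.$$
Substituting $\lambda=2\sin(x/2)$ gives
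\begin{equation}\label{final_e}
\sum_{h=0}^gC_{g,h}F_h^0=F_g+\sum_{h=0}^gC_{g,h}P_h.
\end{equation}
A contributing graph has at most $g$ white vertices, each of bounded degree and valence.
If we disregard the positive degrees of the black vertices, there are thus finitely many such graphs.
By Step~(1), \eqref{weight_e}, and~($T2$),
\begin{equation}\label{P_e}
P_g=\sum_{b=1}^{2g-2}q^bP_{g,b},
\end{equation}
where $P_{g,b}$ is a polynomial over $\Q$ in the series $D^jF_h$.
It is constant if $b\le3$, and each of its monomials $\prod_iD^{j_i}F_{h_i}$ satisfies $b+2\sum_ih_i\le2g-2$.

Give $q$ weight $1$ and $D^jF_h^0$ weight~$2h$.
By induction on~$g$, each $D^jF_h$ with $h<g$ is a polynomial in these series of weight at most~$2h$.
Substituting these polynomials into~\eqref{final_e}, we obtain~\eqref{main_e} with $Q_g$ of the stated form.

(5) Finally, consider $P_{g,4}$ for $g\ge3$.
By ($T2$) and~($T3$), its nonconstant terms come from graphs with one cluster of degree~$4$ and at most
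two black vertices of positive degree.
The other clusters insert multiples of~$\psi$, since $\beta=0$.
If there are two such black vertices, of genera $i$ and~$j$, each has one further insertion,
which must be a multiple of~$H$.
The resulting term is a multiple of $DF_i\,DF_j$ with $i+j\le g-3$.
Equality holds only if the sole cluster is a white vertex of genus $3$ and degree~$4$.
By Lemma~\ref{quartic_lmm},
\begin{equation}\label{P4_e}
P_{g,4}=-\frac{2875}2\!\sum_{i+j=g-3}\!\!DF_i\,DF_j+\!\sum_{i+j<g-3}\!\!c_{ij}\,DF_i\,DF_j
+\big(\hbox{terms of degree}\le1\big)
\end{equation}
for some $c_{ij}\in\Q$.
If $g=3$, the only linear term comes from $T_{3,4,1}=-2875\,z_1[Y]$.
It equals $5750F_0$, since $\lr\psi_{0,d}=-2N_0(d)$.
As $F_0=F_0^0$, this gives the formula for~$Q_3$.\qed

\subsection{Proof of Theorem~\ref{det_thm}}

We use four known results. Let $\theta=y\,d/dy$, so that $D=(\theta t)^{-1}\theta$.
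By \cite{Gi,LLY},
\begin{equation}\label{mirror_e}
\frac56t^3+F_0=\frac52\cdot\frac{I_1I_2-I_0I_3}{I_0^2},\qquad\frac52t^2+DF_0=5\,\frac{I_2}{I_0}.
\end{equation}
By~\cite{Zi}, $F_1$ is a linear combination of $t$, $\log y$, $\log(1-5^5y)$, $\log I_0$, and $\log\theta t$.
By~\cite{CGL}, for $g\ge2$ there is a constant $N_g(0)$ such that
\begin{equation}\label{YY_e}
I_0^{2-2g}\big(N_g(0)+F_g\big)\in\C(y)\Big[\frac{\theta^2t}{\theta t},\frac{\theta I_0}{I_0},
\frac{\theta^2I_0}{I_0},\frac{\theta^3I_0}{I_0}\Big].
\end{equation}
Thus $\K$ contains $DF_1$ and all $F_g$ with $g\neq1$, and $\A$ contains all $D^jF_g$.

Lastly, by~\cite{BH}, the differential Galois group $G$ of $\K$ over $\C(y)$ acts on the span $V$ of
the periods as the full symplectic group $\textnormal{Sp}_4(\C)$; see also~\cite{Zu}.
The bivector it preserves is $I_0\wedge I_3-I_1\wedge I_2$.
Indeed, by~\eqref{mirror_e} this bivector lies in the kernel of the Wronskian map $\Lambda^2V\lra\K$.
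This kernel is a subrepresentation of codimension greater than one, and so it is the invariant line.

(1) The transcendence of $q$ over the field of periods goes back to Zudilin~\cite{Zu}.
We give a short argument that also covers~$F_1$.
We have $\theta F_1\in\K$ and $\theta q/q\in\K$.
By the Kolchin-Ostrowski theorem~\cite{Ko}, $q$ can then be algebraic over $\K(F_1)$ only if $q^r\in\K$
for some $r\ge1$.
In that case $r\,\theta t=\theta f/f$ for some nonzero $f\in\K$.

The group $G$ acts transitively on the bases of Lagrangian planes in~$V$, and $(I_0,I_1)$ is such a basis.
We can thus choose $\sigma\in G$ so that $\sigma I_0$ vanishes at $y_0$ and $\sigma I_1$ does not.
Then $\theta(\sigma t)$ has a pole of order at least two at~$y_0$.
This is impossible for the logarithmic derivative of the meromorphic germ~$\sigma f$.
So $q$ is transcendental over~$\A$.

By~\eqref{P_e}, $P_h\in q\A[q]$.
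The claims about $F_g^0$ and the constant term now follow from~\eqref{final_e}.
Changing finitely many of the numbers $N_h^0(d)$ adds an element of $q\,\C[q]$,
which does not affect the constant term. This proves the first part of the theorem.

(2) We next show that the series $D^4F_h$ with $h\ge0$ are linearly independent.
For $\nu\in\C^*$, the element $\textnormal{diag}(\nu,\nu,\nu^{-1},\nu^{-1})$ of $G$ fixes $t$ and commutes with~$D$.
By \eqref{mirror_e}, \eqref{YY_e}, and the formula for~$F_1$, it multiplies $D^4F_h$ by $\nu^{2h-2}$.
These eigenvectors are nonzero, because $N_h(1)=2875\,C_{h,0}\neq0$.
They are therefore independent.

Now suppose that a finite sum satisfies
\begin{equation}\label{relation_e}
\sum_{h\ge3}c_hF_h^0+\sum_{h\ge0}c'_hF_h\in\C[q].
\end{equation}
Assume that some $c_h$ is nonzero, and let $g$ be the largest such index.
The coefficient of $q^4$ in $F_h^0\in\A[q]$ is~$P_{h,4}$.
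Thus $\sum_hc_hP_{h,4}$ is a constant.

The group $G$ contains the one-parameter subgroup
$$(I_0,I_1,I_2,I_3)\longmapsto(I_0,\,I_1,\,I_2+\epsilon I_0,\,I_3-\epsilon I_1).$$
Its generator is a derivation $\partial$ of $\K$ that commutes with~$D$.
It annihilates $t$, $DF_1$, and all $F_h$ with $h\ge2$, while $\partial F_0=5t$ by~\eqref{mirror_e}.
Apply $\partial D^2$ to $\sum_hc_hP_{h,4}$.
This kills the terms of degree at most one in~\eqref{P4_e} and leaves a relation
$$\sum_{j=0}^{g-3}\kappa_jD^3F_j=0,\qquad\hbox{with}\quad\kappa_j\in\C,\quad\kappa_{g-3}=-5\cdot2875\,c_g\neq0.$$
This contradicts the independence of the series $D^4F_j$. So all $c_h$ vanish.

The coefficient of $q^0$ in~\eqref{relation_e} now shows that $\sum_hc'_hF_h$ is constant.
Hence all $c'_h$ vanish as well.
Finally, by Theorem~\ref{main_thm}, $F_0^0$, $F_1^0$, and $F_2^0$ lie in the span of $F_0$, $F_1$, and $F_2$
modulo $\C[q]$.
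If $g\ge3$, a formula $N_g(d)=\sum_hc_hN_h^0(d)$ for all large $d$ would thus give a relation~\eqref{relation_e}
in which $F_g$ has a nonzero coefficient. This proves the second part of the theorem.\qed

\begin{thebibliography}{CMMP}
\setlength{\itemsep}{0pt}

\bibitem[BS]{BS} Y.~Bae and J.~Schmitt, {\it Chow rings of stacks of prestable curves~I},
Forum Math.~Sigma 10 (2022).

\bibitem[BC]{BC} L.~Battistella and F.~Carocci, {\it A smooth compactification of the space of genus two
curves in projective space: via logarithmic geometry and Gorenstein curves}, Geom.~Topol.~27 (2023).

\bibitem[BH]{BH} F.~Beukers and G.~Heckman, {\it Monodromy for the hypergeometric function ${}_nF_{n-1}$},
Invent.~Math.~95 (1989).

\bibitem[CGL]{CGL} H.-L.~Chang, S.~Guo, and J.~Li, {\it Polynomial structure of Gromov-Witten potential of
quintic 3-folds}, Ann.~of Math.~194 (2021).

\bibitem[CL]{CL} H.-L.~Chang and J.~Li, {\it An algebraic proof of the hyperplane property of the genus one
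GW-invariants of quintics}, J.~Differential Geom.~100 (2015).

\bibitem[CMMP]{CMMP} A.~Cobos Rabano, E.~Mann, C.~Manolache, and R.~Picciotto, {\it Higher genus reduced
Gromov-Witten invariants via desingularizations of sheaves}, arXiv:2310.06727.

\bibitem[Co]{Co} K.~Costello, {\it Higher genus Gromov-Witten invariants as genus zero invariants of
symmetric products}, Ann.~of Math.~164 (2006).

\bibitem[FP]{FP} C.~Faber and R.~Pandharipande, {\it Hodge integrals and Gromov-Witten theory},
Invent.~Math.~139 (2000).

\bibitem[Gi]{Gi} A.~Givental, {\it Equivariant Gromov-Witten invariants}, Internat.~Math.~Res.~Notices (1996).

\bibitem[GLP]{GLP} L.~Gruson, R.~Lazarsfeld, and C.~Peskine, {\it On a theorem of Castelnuovo, and the
equations defining space curves}, Invent.~Math.~72 (1983).

\bibitem[GJR]{GJR} S.~Guo, F.~Janda, and Y.~Ruan, {\it Structure of higher genus Gromov-Witten invariants of
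quintic 3-folds}, arXiv:1812.11908.

\bibitem[HL]{HL} Y.~Hu and J.~Li, {\it Derived resolution property for stacks, Euler classes and applications},
Math.~Res.~Lett.~18 (2011).

\bibitem[Ka]{Ka} S.~Katz, {\it On the finiteness of rational curves on quintic threefolds},
Compositio Math.~60 (1986).

\bibitem[Kh]{Kh} A.~Khan, {\it Intersection theory on derived stacks}, arXiv:1909.01332.

\bibitem[Ko]{Ko} E.~Kolchin, {\it Algebraic groups and algebraic dependence}, Amer.~J.~Math.~90 (1968).

\bibitem[LLO]{LLO} S.~Lee, M.-L.~Li, and J.~Oh, {\it Quantum Lefschetz property for genus two stable quasimap
invariants}, arXiv:2204.08757.

\bibitem[LZ1]{LZ1} J.~Li and A.~Zinger, {\it On the genus-one Gromov-Witten invariants of a quintic threefold},
arXiv preprint, 2004.

\bibitem[LZ2]{LZ2} J.~Li and A.~Zinger, {\it On the genus-one Gromov-Witten invariants of complete
intersections}, J.~Differential Geom.~82 (2009).

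\bibitem[LLY]{LLY} B.~Lian, K.~Liu, and S.-T.~Yau, {\it Mirror principle~I}, Asian J.~Math.~1 (1997).

\bibitem[Li]{Li} J.~Lipman, {\it On the Jacobian ideal of the module of differentials},
Proc.~Amer.~Math.~Soc.~21 (1969).

\bibitem[MMSV]{MMSV} A.~Mellit, A.~Minets, O.~Schiffmann, and E.~Vasserot, {\it Coherent sheaves on surfaces,
COHAs and deformed $W_{1+\infty}$-algebras}, arXiv:2311.13415.

\bibitem[Ne]{Ne} D.~Nesterov, {\it Unramified Gromov-Witten and Gopakumar-Vafa invariants}, arXiv preprint, 2024.

\bibitem[Pa]{Pa} R.~Pandharipande, {\it Hodge integrals and degenerate contributions},
Comm.~Math.~Phys.~208 (1999).

\bibitem[RSW]{RSW} D.~Ranganathan, K.~Santos-Parker, and J.~Wise, {\it Moduli of stable maps in genus one and
logarithmic geometry,~I}, Geom.~Topol.~23 (2019).

\bibitem[VZ]{VZ} R.~Vakil and A.~Zinger, {\it A desingularization of the main component of the moduli space of
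genus-one stable maps into $\P^n$}, Geom.~Topol.~12 (2008).

\bibitem[Xu]{Xu} G.~Xu, {\it Reduced Gromov-Witten invariants without ghost bubble censorship}, arXiv:2604.13209.

\bibitem[Zi]{Zi} A.~Zinger, {\it The reduced genus 1 Gromov-Witten invariants of Calabi-Yau hypersurfaces},
J.~Amer.~Math.~Soc.~22 (2009).

\bibitem[Zu]{Zu} W.~Zudilin, {\it Number theory casting a look at the mirror}, arXiv:math/0008237.

\end{thebibliography}

\end{document}
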